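\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\XNLP{\mathrm{XNLP}}
\newcommand\XALP{\mathrm{XALP}}
\newcommand\SAC{\mathrm{SAC}^1}
\newcommand\LogCFL{\mathrm{LogCFL}}
\newcommand\poly{\mathrm{poly}}
\newcommand\val{\operatorname{val}}
\newcommand\E{\operatorname{\mathbb E}}

\title{A Stockmeyer Theorem for Treewidth and LogCFL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stockmeyer's theorem reduces approximate counting to decision for polynomial
time. Its proof hashes the whole witness, which is too expensive in the
parameterized time--space classes, where witnesses are far longer than the
available memory. We prove the theorem for $\XALP$, the class that captures
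dynamic programming over tree decompositions. In particular, approximately
counting the models of a formula of treewidth $k$ reduces in randomized
polynomial time to deciding satisfiability at treewidth $O(k+\log n)$. The
same construction approximates every $\#\SAC$ function, and hence every
$\#\mathrm L$ function, within a factor $1+1/\poly(n)$ in nonuniform
$\SAC=\LogCFL/\poly$. The best previous upper bound was $\mathrm{AC}^1$, and
for $\#\SAC$ the new one is optimal. The main tool is a way of certifying the
value of a large sum with six recursive calls, however small the permitted
error is.
\end{abstract}

\section{Introduction}

Many parameterized problems are solved by guessing a long solution piece by
piece while remembering only a few pointers. Stockhusen and Tantau
\cite{ST13,EST15} captured this by the class $\mathrm N[f\poly,f\log]$, now
called $\XNLP$, and proved the longest common subsequence problem complete
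for it. This class and its extension $\XALP$ by a stack have become the homes
of problems parameterized by pathwidth and treewidth \cite{BGNS21,BGJPP22}.
The dynamic programs for these problems usually also count solutions, and in
probabilistic inference the count is what one wants. Completeness results for
the decision problems leave the complexity of counting open. If tables turned
out to be unnecessary for deciding whether a solution exists, would we still
need them to estimate how many there are?

For $\mathrm{NP}$, Stockmeyer \cite{Sto85} showed that estimating is no harder
than deciding: to test for about $2^m$ solutions, add $m$ random parity
constraints and ask whether one survives. In our setting $m$ may be as large
as the input. Checking the constraints then takes $m$ bits of memory, and the
small width is lost.

\paragraph{Our Contributions.}
We give a reduction from approximate counting to decision that preserves
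space up to a constant factor and time up to a polynomial, for
nondeterministic machines with a stack (Theorem~\ref{thm-main}). It has
consequences of two kinds.

In the parameterized setting, approximate counting for $\XALP$ reduces to
$\XALP$. Thus approximately counting list colorings, or solutions of binary
constraint systems, is $\XALP$-complete under randomized reductions when the
parameter is treewidth. Satisfiability at treewidth $k$ has a randomized
algorithm running in time $2^{o(k)}n^{O(1)}$ if, and only if, approximate
model counting has one. Exact counting behaves differently: already for
$\XNLP$ it is hard for $\mathrm{AW}[*]$.

In the classical setting, $\#\SAC$ functions can be approximated in nonuniform
$\SAC$ (Theorem~\ref{thm-sac}). No smaller class suffices, since an
approximation tells zero from nonzero. It follows that postselected
probabilistic logspace lies in $\LogCFL/\poly$.

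There are two limitations. The reduction is randomized, which is why the
circuits are nonuniform. It also needs the stack when the given machine has
none, so we place approximate counting for $\XNLP$ in $\XALP$, and not in
$\XNLP$ itself.

\paragraph{Related Work.}
The closest result is due to Cheng, Huang, and Wu \cite{CHW26}, who
approximate $\#\SAC$ functions multiplicatively in logspace-uniform
$\mathrm{AC}^1$; earlier, Cheng and Wang \cite{CW24} had placed $\mathrm{BPL}$
in that class. Their circuits are uniform and ours are not, but ours have no
large conjunctions. This is what makes a reduction to decision possible: large
conjunctions on logarithmically many levels give proof trees of
superpolynomial size. M\"uller \cite{Mul06} proved versions of Stockmeyer's
theorem for the W-classes, where witnesses are short, and Dell and Lapinskas
\cite{DL18} proved fine-grained versions in terms of the number of variables.
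Haak et al.\ \cite{HMPR21} studied exact counting for the bounded
nondeterminism classes of \cite{ST13}. The link between treewidth and machines
with a stack was developed in \cite{ACLPT14,PW18,BGJPP22}.

Estimating a sum by a randomly perturbed maximum is a known idea. It underlies
Cohen's size estimation \cite{Coh97} and the Gumbel perturbations of Hazan and
Jaakkola \cite{HJ12}, who write a log-partition function as an alternation of
expectations and maxima. Hazan et al.\ \cite{HOSMJ16} replace the expectations
by averages over many copies of the variables. Our new step is to let each
average be absorbed by the next sum, so that a certificate never has to
contain it. Further standard tools are credited where we use them.

\paragraph{Organisation of This Paper.}
Section~\ref{sec-classes} fixes the models and turns machines into circuits.
Section~\ref{sec-cert} constructs the certificates.
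Section~\ref{sec-results} applies them to machines, formulas, and Boolean
circuits, and ends with exact counting.

\section{Counting in Time--Space Classes}
\label{sec-classes}

\subsection{Machines and Gap Problems}

A \emph{stack machine} is a nondeterministic Turing machine with a read-only
input, a work tape, and a stack that it can read only by popping. Only the
work tape counts as space. We assume at most two choices per step and write
$\#M(x)$ for the number of accepting computations of $M$ on $x$.

Let $k$ denote the parameter, $n$ the input length, and $f$ a computable
function. The class $\XALP$ contains the problems accepted by stack machines
in time $f(k)n^{O(1)}$ and space $f(k)\log n$. Without the stack we get
$\XNLP$. The class $\mathrm N[n^f,f\poly]$ of \cite{ST13} allows time
$n^{f(k)}$ and space $f(k)n^{O(1)}$, also without a stack. As usual, these
bounds are taken to be constructible.

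\begin{definition}
Let $F$ map strings to natural numbers. An instance of the promise problem
\emph{gap-$F$} consists of a string $x$, an integer threshold $N\ge1$, and an
integer $q\ge1$. It is a yes-instance if $F(x)\ge N$ and a no-instance if
$F(x)\le N/(1+1/q)$. The number $q$ is written in unary, and $N$ is written as
$a\cdot2^d$ with $a$ and $d$ in binary. The parameter is that of $x$.
\end{definition}

For $N=1$ this is the decision problem ``$F(x)>0$?'' Conversely, binary search
on $N$ turns an algorithm for gap-$F$ into an approximation of $F$ within a
factor $1+1/q$. A \emph{randomized reduction} is a many-one reduction that
preserves the answer of every yes- and no-instance with probability at least
$3/4$.

\subsection{Arithmetic Circuits}

A \emph{circuit} has input gates with value $0$ or $1$, sum gates with any set
of children, and product gates with two children, which may coincide. We write
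$\val(g)$ for the value of gate $g$. The class $\#\SAC$ contains the functions
computed by circuits of polynomial size and logarithmic depth whose inputs are
constants and literals. Reading sums as disjunctions and products as
conjunctions gives $\SAC$. Its uniform version is $\LogCFL$ \cite{Ven91}, and
its nonuniform version is $\LogCFL/\poly$.

The following translation is essentially known \cite{Vin91,NR95}. We need it
for general time and space bounds and include a proof, which uses the
balancing method of \cite{VSBR83}.

\begin{lemma}\label{lem-balance}
Fix a stack machine $M$. Suppose it needs time at most $t$ and space at most
$s$ on input $x$. Then $\#M(x)$ is the value of a circuit of depth $O(\log t)$
whose gates have names of $w=O(s+\log(t|x|))$ bits. The type of a gate, the
value of an input gate, and the child relation can be computed in time
polynomial in $w$ and $|x|$ and in space $O(w)$.
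\end{lemma}

\begin{proof}
At the cost of a constant factor in time, we may assume that each step pushes
or pops exactly one symbol and that $M$ accepts only with an empty stack. A
\emph{configuration} consists of the state, the work tape, the head positions,
the number of steps so far, and the last move. It does not include the stack.

\medskip\emph{Computations as trees.}
A \emph{span} is a pair $u=(c,d)$ of configurations whose step numbers differ
by $2(|u|-1)$ for an integer $|u|\ge1$, its \emph{size}. Let $C(u)$ count the
computations from $c$ to $d$ that start and end with an empty stack. If
$|u|=1$, then $C(u)$ is $1$ for $c=d$ and $0$ otherwise. If $|u|>1$, such a
computation starts with a push $c\to c'$, and the pushed symbol is removed by
a unique step $e\to e'$. This leaves the spans $v=(c',e)$ and $v'=(e',d)$,
with $|v|+|v'|=|u|$. Call a triple $(u,v,v')$ arising from such a matching
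push and pop a \emph{rule}. Then $C(u)$ counts the ordered binary trees with
root $u$ that are built from rules and have leaves of the form $(c,c)$. The
number $\#M(x)$ is the sum of the $C(u)$ over the spans from the initial
configuration to an accepting one.

\medskip\emph{Balancing.}
For $|z|\le|u|$, let $C(u,z)$ count the trees with root $u$ in which one marked
leaf is instead labelled $z$. Give $C(u)$ the weight $|u|$ and $C(u,z)$ the
weight $|u|-|z|$. At weight zero, $C(u,z)$ is $1$ for $u=z$ and $0$ otherwise.

For $|u|\ge2$, each tree has a unique lowest node $y$ of size greater than
$|u|/2$. Hence
\[
  C(u)=\sum C(u,y)\,C(v)\,C(v'),
\]
summed over the rules $(y,v,v')$ with $|u|\ge|y|>|u|/2\ge|v|,|v'|$. Each factor
has at most half the weight of $C(u)$.

For $m=|u|-|z|\ge1$, the path to the marked leaf has a unique lowest node $y$
with $|y|-|z|\ge m/2$. Let $v$ be its child on the path and $v'$ the other
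child. Hence
\[
  C(u,z)=\sum C(u,y)\,C(v,z)\,C(v'),
\]
summed over the rules with head $y$ and a choice of child $v$ such that
$m\ge|y|-|z|\ge m/2>|v|-|z|\ge0$. The first two factors have weight at most
$m/2$. The third has weight at most $m$ and is either a base case or is halved
by the first equation. Thus the equations form a circuit of depth $O(\log t)$.
Each gate is named by a constant number of configurations and bits, and the
wiring requires only comparing sizes and checking single steps of $M$.
\end{proof}

It helps to treat all gates alike. Suppose the gates of a circuit have names
in $U=\{0,1\}^w$, and reserve one further name $\mathbf1\in U$. Let
$R\subseteq U^3$ contain $(\mathbf1,\mathbf1,\mathbf1)$, the triple
$(g,\mathbf1,\mathbf1)$ for each input gate $g$ of value $1$, the triple
$(g,v,\mathbf1)$ for each child $v$ of a sum gate $g$, and the triple
$(g,v,v')$ for each product gate $g=v\cdot v'$. Put
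\begin{equation}\label{eq-exact}
  Z_0(u)=1,\qquad Z_j(u)=\sum_{(u,v,v')\in R}Z_{j-1}(v)\,Z_{j-1}(v').
\end{equation}
By induction, $Z_j(\mathbf1)=1$ for all $j$, and $Z_j(g)=\val(g)$ whenever $j$
exceeds the depth of $g$.

\section{Certificates for Large Sums}
\label{sec-cert}

A lower bound on a maximum is certified by one term. We therefore want to
replace the sum in \eqref{eq-exact} by a maximum. With suitable random factors
on the terms, their maximum is distributed as their sum divided by an
exponential random variable. This estimate has infinite mean, but the minimum
of three such estimates has a known mean and bounded variance.

That is not yet accurate enough, because products double the relative error on
each level. Averaging many estimates would help, but certifying an average
means certifying all its terms, and the cost would multiply from level to
level. Instead, each gate keeps a large \emph{pool} of inaccurate estimates,
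and the next gate sums over all members of its children's pools. Averaging
then becomes part of a sum, and the number of terms in a sum does not affect
the size of a certificate.

Throughout this section, fix $w,h\ge1$ and put
\begin{gather*}
  \eta=2^{-h-5},\qquad r=w+3h+20,\qquad P=\{0,1\}^r,\qquad T=(U\times P)^2,\\
  D=|T|=2^{2(w+r)},\qquad B=2(w+r)+2h+15,\qquad \delta=2^{-r-6}e^{-2B}.
\end{gather*}
The set $P$ indexes the members of a pool, and $T$ indexes the terms of a sum.
A \emph{score} is an element of $\eta\mathbb Z\cup\{-\infty\}$. It stands for a
natural logarithm, with $e^{-\infty}=0$.

\paragraph{The Noise.}
\emph{Ideal noise} is a random $\Gamma\in\eta\mathbb Z$ with
$\Pr[\Gamma\le y]=\exp(-e^{-y})$ for $y\in\eta\mathbb Z$. \emph{Truncated
noise} is obtained by replacing values outside $[-B,B]$ by $-\infty$. We need
exponentially many noise values from few random bits. A \emph{box} is an event
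saying that each of some random variables lies in a prescribed set. Limited
independence suffices for boxes, as shown by Even et al.\ \cite{EGLNV92}, whose
argument is the first half of the next proof.

\begin{lemma}\label{lem-noise}
From $O((w+h)^2)$ random bits one can define a function $G$ from
$P\times\{1,2,3\}\times T$ to the scores in $[-B,B]\cup\{-\infty\}$ with the
following properties. The probability of any box on at most $6D$ values of $G$
is within $\delta$ of its probability under independent truncated noise. Given
the bits, $G$ can be evaluated in space $O(w+h)$ and in time polynomial in $w$
and $2^h$.
\end{lemma}

\begin{proof}
\emph{Boxes.}
We claim that passing from independent to $\ell$-wise independent variables
with the same marginals changes the probability of a box by at most
$4e^{-\ell/6}$. Let $p_i$ be the probability that variable $i$ leaves its set.
Suppose first that $\sum p_i\le\ell/(2e)$. Both probabilities lie between the
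inclusion--exclusion sums of orders $\ell-1$ and $\ell$. These sums are the
same for both distributions and differ from each other by at most
$(\sum p_i)^\ell/\ell!\le2^{-\ell}$. Otherwise, choose a subfamily whose $p_i$
have a sum in $(\ell/(2e)-1,\ell/(2e)]$. By the first case, applied to this
subfamily, both probabilities are at most
$e^{1-\ell/(2e)}+2^{-\ell}\le4e^{-\ell/6}$.

\medskip\emph{Construction.}
Choose $\ell,b=O(w+h)$, with $b$ twice a power of $3$, such that
\[
  4e^{-\ell/6}\le\delta/2,\qquad 6D\,(2B/\eta+1)\,2^{1-b}\le\delta/2,\qquad
  2^b\ge2^{r+2}D .
\]
The polynomial $X^b+X^{b/2}+1$ is irreducible over $\mathbb F_2$ and gives a
representation of $\mathbb F_{2^b}$. View the arguments of $G$ as elements of
this field. Let $H$ be a uniformly random polynomial of degree less than
$\ell$ over it. The values of $H$, read as integers below $2^b$, are uniform
and $\ell$-wise independent.

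For each $y\in\eta\mathbb Z\cap[-B-\eta,B]$, let $c_y\in\{0,\dots,2^b\}$ be
within $1$ of $2^b\exp(-e^{-y})$. Let $Q(z)$ be the least $y$ with $z<c_y$,
except that $Q(z)=-\infty$ if this $y$ is $-B-\eta$ or does not exist. Put
$G=Q\circ H$. For uniform $z$, each finite value of $Q(z)$ has a probability
within $2^{1-b}$ of that under truncated noise. Over $6D$ independent
variables, the total variation distance is thus at most $\delta/2$. Limited
independence contributes at most another $\delta/2$.

We evaluate $H$ by Horner's rule and $Q$ by trying all $y$. Each $c_y$ is
obtained from Taylor series in fixed-point arithmetic with $O(w+h)$ bits; when
$e^{-y}>b+2$ we may take $c_y=0$.
\end{proof}

\paragraph{Estimating One Sum.}
The next lemma says that a single pool member is right up to a constant
factor, while the pool average is very accurate. Let
$\mu=3\ln(4/3)\approx0.863$.

\begin{lemma}\label{lem-sum}
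Let $a(\tau)$ for $\tau\in T$ be fixed scores with
$A=\sum_\tau e^{a(\tau)}>0$. For $\sigma\in P$ put
\[
  W_\sigma=\frac1A\exp\Bigl(\min_{i\in\{1,2,3\}}\ \max_{\tau\in T}\
  \bigl(a(\tau)+G(\sigma,i,\tau)\bigr)\Bigr),
\]
and let $\overline W$ be the average of the $W_\sigma$. Then
\begin{enumerate}
\item $\mu e^{-3\eta}\le\overline W\le\mu e^{3\eta}$, except with probability
  at most $7\cdot2^{-r}/\eta^2$;
\item for each $\sigma$ we have $1/10<W_\sigma\le10$, except with probability
  at most $1/100$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Ideal noise.}
Let $W^\circ_\sigma$ be defined with independent ideal noise in place of $G$.
For $y\in\eta\mathbb Z$, each of the three maxima is at most $y$ with
probability
\[
  \prod_\tau\exp\bigl(-e^{a(\tau)-y}\bigr)=\exp(-Ae^{-y}).
\]
It is therefore distributed as $\ln(A/E_i)$ rounded up to $\eta\mathbb Z$,
where $E_1,E_2,E_3$ are independent exponential variables of mean $1$. So we
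may assume $\xi\le W^\circ_\sigma\le e^\eta\xi$ for
$\xi=1/\max(E_1,E_2,E_3)$. We have
$\Pr[\xi>z]=(1-e^{-1/z})^3\le z^{-3}$, which gives $\E\xi^2\le3$. Frullani's
integral gives
\[
  \E\xi=\int_0^\infty\frac{3(e^{-x}-2e^{-2x}+e^{-3x})}{x}\,dx
  =3\bigl(\ln2-\ln\tfrac32\bigr)=\mu .
\]
As $\eta\le1/64$, it follows that $\mu\le\E W^\circ_\sigma\le\mu+\eta$ and
$\E (W^\circ_\sigma)^2\le4$.

\medskip\emph{Truncated noise.}
Truncating the noise yields variables $W'_\sigma\le W^\circ_\sigma$. One noise
value changes with probability at most $2e^{-B}$. Hence
$\Pr[W'_\sigma\ne W^\circ_\sigma]\le6De^{-B}\le\eta^2/4$, and the
Cauchy--Schwarz inequality gives $\E(W^\circ_\sigma-W'_\sigma)\le\eta$. Thus
the common mean $\mu'$ of the $W'_\sigma$ satisfies $|\mu'-\mu|\le\eta$, and
in particular $\mu'\le1$. The $W'_\sigma$ are independent, so their average
satisfies $\E(\overline{W'}-\mu')^2\le4\cdot2^{-r}$.

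\medskip\emph{The actual noise.}
For $z>0$, the event $W_\sigma>z$ says that three boxes all fail, one for each
$i$. By inclusion--exclusion, the indicator of ``$W_\sigma>z$ and
$W_{\sigma'}>z'$'' is a signed sum of at most $64$ indicators of boxes on at
most $6D$ values. This includes the case $\sigma=\sigma'$. By
Lemma~\ref{lem-noise}, the probability of either event is within $64\delta$ of
the corresponding probability for $W'$.

Both $W_\sigma$ and $W'_\sigma$ lie in $[0,e^B]$, since $a(\tau)\le\ln A$.
Integrating over $z$ and $z'$ shows that $\E W_\sigma$ and
$\E W_\sigma W_{\sigma'}$ are within $64\delta e^{2B}=2^{-r}$ of their
counterparts for $W'$. Therefore
\[
  \E(\overline W-\mu')^2\le4\cdot2^{-r}+2^{-r}+2\mu'2^{-r}\le7\cdot2^{-r}.
\]
By Markov's inequality, $|\overline W-\mu|\le2\eta$ except with probability
$7\cdot2^{-r}/\eta^2$. This implies the first claim. For the second, the
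failure probability is at most
\[
  \Pr[\xi>9]+\Pr[\xi\le1/10]+\eta^2/4+128\delta
  \le9^{-3}+3e^{-10}+2^{-14}+2^{1-r}<1/100 .\qedhere
\]
\end{proof}

The failure probability in the first claim does not grow with the number of
terms. This matters, because a sum has more terms than a pool has members.

\paragraph{Estimating a Circuit.}
Let $G_1,\dots,G_h$ be independent copies of $G$. Let $\kappa$ be a multiple
of $\eta$ within $\eta$ of $\ln(\mu2^{2r})$. For $u\in U$ and $\sigma\in P$
define $Y_0(u,\sigma)=0$ and
\begin{equation}\label{eq-score}
  Y_j(u,\sigma)=\min_{i\in\{1,2,3\}}\
  \max_{\substack{(u,v,v')\in R\\ \rho,\rho'\in P}}
  \Bigl(Y_{j-1}(v,\rho)+Y_{j-1}(v',\rho')
  +G_j\bigl(\sigma,i,(v,\rho,v',\rho')\bigr)\Bigr)-\kappa .
\end{equation}
An empty maximum is $-\infty$.

\begin{theorem}\label{thm-score}
Let $g$ be a gate of depth less than $h$. If $\val(g)=0$, then
$Y_h(g,0^r)=-\infty$. Otherwise, with probability at least $9/10$,
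\[
  \bigl|Y_h(g,0^r)-\ln\val(g)\bigr|\le3 .
\]
\end{theorem}

\begin{proof}
Recall that $\val(g)=Z_h(g)$. By induction, $Z_j(u)=0$ implies
$Y_j(u,\sigma)=-\infty$ for all $\sigma$, which is the first claim. For the
second, write $x=e^{\pm\alpha}y$ for $e^{-\alpha}y\le x\le e^\alpha y$, and put
\[
  X_j(u)=2^{-r}\sum_{\sigma\in P}e^{Y_j(u,\sigma)},\qquad
  S_j(u)=\sum_{(u,v,v')\in R}X_{j-1}(v)\,X_{j-1}(v').
\]
Fix $j$ and $u$, and condition on $G_1,\dots,G_{j-1}$. Let
$a(v,\rho,v',\rho')$ be $Y_{j-1}(v,\rho)+Y_{j-1}(v',\rho')$ if
$(u,v,v')\in R$, and $-\infty$ otherwise. These scores are now fixed, and
their exponentials add up to $A=2^{2r}S_j(u)$. If $A=0$, then
$X_j(u)=S_j(u)=0$. Otherwise, in the notation of Lemma~\ref{lem-sum},
\begin{equation}\label{eq-member}
  e^{Y_j(u,\sigma)}=W_\sigma Ae^{-\kappa}=e^{\pm\eta}\,S_j(u)\,W_\sigma/\mu .
\end{equation}
Averaging over $\sigma$ gives $X_j(u)=e^{\pm4\eta}S_j(u)$, except with
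probability $7\cdot2^{-r}/\eta^2$. The probability that this fails for some
$j\le h$ and some $u\in U$ is at most
\[
  h\,2^w\cdot7\cdot2^{-r}\cdot2^{2h+10}=7h\,2^{-h-10}<1/100 .
\]
Suppose it never fails. Since $X_0=Z_0$ and all terms are nonnegative,
comparison with \eqref{eq-exact} gives $X_j(u)=e^{\pm4\eta(2^j-1)}Z_j(u)$ by
induction. In particular, $S_h(g)=e^{\pm4\eta(2^h-2)}Z_h(g)$. Now use
\eqref{eq-member} and the second part of Lemma~\ref{lem-sum} for $j=h$, $u=g$,
and $\sigma=0^r$. Outside a further event of probability $1/100$,
\[
  \bigl|Y_h(g,0^r)-\ln Z_h(g)\bigr|\le\ln10+|\ln\mu|+4\eta2^h<3 .\qedhere
\]
\end{proof}

The pool averages $X_j$ occur only in the analysis. A certificate for
$Y_j(u,\sigma)\ge y$ consists of one term for each of the three maxima, and so
refers to six scores of the previous level.

\section{Approximate Counting and Decision}
\label{sec-results}

\paragraph{Resource-Bounded Machines.}
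Repeated squaring turns the constant error of Theorem~\ref{thm-score} into
any inverse polynomial error. This gives the main result.

\begin{theorem}\label{thm-main}
For every stack machine $M$ there is a stack machine $M'$ with the following
property. Let $(x,N,q)$ be an instance of gap-$\#M$ of length $n$. Suppose $M$
needs time at most $t$ and space at most $s$ on $x$, and let
$\lambda=s+\lceil\log(tn)\rceil$. Given the instance, $s$, $t$, and a string
$\omega$ of $O(\lambda^3)$ bits, $M'$ runs in time $(stn)^{O(1)}$ and space
$O(\lambda)$, with stack height $O(\lambda^2)$. For a uniformly random
$\omega$, it accepts a yes-instance and rejects a no-instance with probability
at least $9/10$.
\end{theorem}

\begin{proof}
\emph{The threshold.}
If $N=a\cdot2^d$ with $d>t$, then $N>\#M(x)$ and $M'$ rejects. Otherwise, take
the circuit of Lemma~\ref{lem-balance} and square its output
$m=\lceil\log(16q)\rceil$ times. The new output gate $g$ has value
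$\#M(x)^{2^m}$. We can take $w=O(\lambda)$ and $h=O(\log(tn))$ in
Section~\ref{sec-cert}, and we let $\omega$ specify $G_1,\dots,G_h$.

From $d$ and the length and leading bits of $a$, the machine computes an
integer $y_0$ with $2^m\ln N-5<y_0\le2^m\ln N-3$. For a yes-instance,
$\ln\val(g)\ge2^m\ln N$. For a no-instance, $\ln\val(g)\le2^m\ln N-8$, because
$\ln(1+1/q)\ge1/(2q)$. By Theorem~\ref{thm-score}, the test
$Y_h(g,0^r)\ge y_0$ gives the correct answer with probability at least $9/10$.

\medskip\emph{The verifier.}
By induction, finite scores $Y_j(u,\sigma)$ have absolute value at most
$(2^j-1)(B+\kappa)$. They are multiples of $\eta$ and hence fit into
$O(\lambda)$ bits. The procedure $\textsc{verify}(j,u,\sigma,y)$ works as
follows. For $j=0$ it checks that $y\le0$. For $j>0$ it performs these steps
for $i=1,2,3$:
\begin{enumerate}
\item Guess $\tau=(v,\rho,v',\rho')\in T$ and finite scores $y',y''$ in the
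  above range.
\item Check that $(u,v,v')\in R$ and $y'+y''+G_j(\sigma,i,\tau)-\kappa\ge y$.
\item Call $\textsc{verify}(j-1,v,\rho,y')$ and
  $\textsc{verify}(j-1,v',\rho',y'')$.
\end{enumerate}
By \eqref{eq-score} and induction, some sequence of guesses passes all checks
if, and only if, $Y_j(u,\sigma)\ge y$. The machine $M'$ runs
$\textsc{verify}(h,g,0^r,y_0)$ and keeps the suspended calls on its stack.
These are at most $h$ frames of $O(\lambda)$ bits. There are
$O(6^h)=(tn)^{O(1)}$ calls in total. By Lemmas \ref{lem-balance}
and~\ref{lem-noise}, each check takes time $(stn)^{O(1)}$ and space
$O(\lambda)$.
\end{proof}

\begin{corollary}\label{cor-xalp}
If $M$ is an $\XALP$-machine, then gap-$\#M$ has a randomized fpt-reduction to
a problem in $\XALP$. The same holds with $\mathrm N[n^f,f\poly]$ in place of
$\XALP$.
\end{corollary}

\begin{proof}
The reduction appends a random $\omega$. The target problem is the language of
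$M'$, with $s$ and $t$ set to the bounds of $M$. In the first case
$\lambda\le f'(k)\log n$ for a computable $f'$, and $M'$ is an
$\XALP$-machine. In the second case $\lambda\le f'(k)n^{O(1)}$, so the stack
fits on the work tape.
\end{proof}

\paragraph{Problems Parameterized by Treewidth.}
We assume that instances come with a tree decomposition of width $k$. For
formulas and constraint systems this refers to the graph that joins two
variables when they occur in a common constraint.

A stack machine can count solutions by traversing the decomposition depth
first. It holds an assignment to the current bag. On descending, it pushes
this assignment, keeps the values of shared variables, and guesses the new
ones. It rejects if a constraint inside the bag is violated. Each variable is
guessed exactly once, so accepting computations correspond bijectively to
solutions. The time is polynomial. The space is $O(k\log n)$ in general and
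$O(k+\log n)$ for Boolean variables.

\begin{corollary}
Parameterized by treewidth, the gap problems for counting list colorings and
for counting solutions of binary constraint systems are $\XALP$-complete under
randomized fpt-reductions.
\end{corollary}

\begin{proof}
They reduce to problems in $\XALP$ by Corollary~\ref{cor-xalp}. The case $N=1$
is the decision problem, which is $\XALP$-hard in both cases \cite{BGJPP22}.
\end{proof}

The upper bound also applies to the number of distinct common subsequences of
a given length, parameterized by the number of strings. Here the machine
guesses the subsequence and always advances its pointers to the next
occurrence of the guessed letter.

For satisfiability we can keep track of the width itself.

\begin{theorem}\label{thm-sat}
There is a randomized polynomial-time reduction that maps an instance of
gap-\textsc{\#sat} of length $n$, with a tree decomposition of width $k$, to an
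instance of \textsc{3-sat} with a tree decomposition of width $O(k+\log n)$.
\end{theorem}

\begin{proof}
Apply the construction of Theorem~\ref{thm-main} to the machine just
described, so that $\lambda=O(k+\log n)$, and draw $\omega$. Whatever is
guessed, the calls of \textsc{verify} form a complete $6$-ary tree of height
$h$, which has polynomial size. For each node introduce $O(\lambda)$ Boolean
variables for its arguments $(u,\sigma,y)$, and fix those of the root by unit
clauses. The guesses at a node are exactly the arguments of its children. Let
the bag of a node contain its own variables and those of its children.

The checks at a node form a deterministic computation in polynomial time and
space $O(\lambda)$. It reads the variables of the bag and a fixed string,
namely the instance together with $\omega$. Encode it by a Cook--Levin tableau
with $O(\lambda)$ variables per step, storing the position of the input head
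in binary. The fixed string enters through clauses saying ``if the head is at
position $p$, then it reads the $p$th bit.'' Each clause involves only two
consecutive steps and the bag. The tableau thus has a path decomposition of
width $O(\lambda)$ in which every bag includes the bag of the node. Attach this
path to the node. Finally, split the long clauses in the usual way, which adds
a constant to the width. The resulting formula is satisfiable if, and only if,
$M'$ accepts.
\end{proof}

The reduction takes polynomial time and space however large $k$ is. So it
transfers any improvement over dynamic programming that is insensitive to
constant factors in the width. Lampis and Vasilakis \cite{LV26} argue for
seeking such equivalences, and prove several for pathwidth.

\begin{corollary}
Consider formulas given with a tree decomposition of width $k$. For each of
the following resource bounds, \textsc{3-sat} has a bounded-error randomized
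algorithm within the bound if, and only if, gap-\textsc{\#sat} has one:
\begin{enumerate}
\item time $2^{o(k)}n^{O(1)}$;
\item time $2^{O(k)}n^{O(1)}$ and polynomial space.
\end{enumerate}
\end{corollary}

\begin{proof}
One direction is the case $N=1$. For the other, use Theorem~\ref{thm-sat} and
reduce the error by repetition. Both bounds are unchanged when $k$ is replaced
by $O(k+\log n)$ and $n$ by $n^{O(1)}$.
\end{proof}

\paragraph{Boolean Circuits and Postselection.}
When $w$ and $h$ are logarithmic, there are only polynomially many calls that
\textsc{verify} could make. We can then give each of them a gate.

\begin{theorem}\label{thm-sac}
Let $F\in\#\SAC$ and let $q$ be a positive polynomial. There are nonuniform
$\SAC$ circuits with polynomially many outputs, each labelled by a positive
real number, such that the following holds for every $x$ of length $n$. If
$F(x)=0$, all outputs are $0$. Otherwise, there is a label $\widetilde F(x)$
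within a factor $1+1/q(n)$ of $F(x)$ such that exactly the outputs with labels
at most $\widetilde F(x)$ are $1$. If the arithmetic circuits for $F$ use no
negated variables, the Boolean circuits are monotone.
\end{theorem}

\begin{proof}
Square the output $m=\lceil\log(16q(n))\rceil$ times and call the result $g$.
We have $w,h=O(\log n)$, and each condition $(u,v,v')\in R$ is a constant or a
literal of the arithmetic circuit. For fixed noise, introduce a Boolean gate
for each statement $Y_j(u,\sigma)\ge y$, with $y$ in the range used by
\textsc{verify}. By \eqref{eq-score}, it is a conjunction of three
disjunctions. Each disjunct is the conjunction of a condition $(u,v,v')\in R$
and two gates of the previous level. This circuit has size $2^{O(w+h)}$ and
depth $O(h)$.

Take $10n+1$ copies with independent noise. Let the output for $y$ be the
majority of their gates for $Y_h(g,0^r)\ge y$, and label it $e^{y/2^m}$. It
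says that the median score is at least $y$. Majority has monotone $\SAC$
circuits: at least $j$ bits are set if, for some $i$, at least $i$ are set in
the first half and at least $j-i$ in the second.

Fix $x$ with $F(x)>0$. By Theorem~\ref{thm-score} and Hoeffding's inequality,
the median is within $3$ of $2^m\ln F(x)$ except with probability at most
$e^{-3n}<2^{-n}$. Hence one choice of noise works for all $x$. Since
$3/2^m\le\ln(1+1/q(n))$, the claim follows.
\end{proof}

A language is in $\mathrm{PostBPL}$ if a probabilistic logspace machine
running in polynomial time decides it with bounded error, conditioned on an
event of positive, possibly exponentially small, probability. Le Gall,
Nishimura, and Yakary{\i}lmaz \cite{LNY21} showed that the quantum version
$\mathrm{PostBQL}$ equals $\mathrm{PL}$, unbounded-error logspace.

\begin{corollary}
$\mathrm{PostBPL}\subseteq\LogCFL/\poly$. In particular,
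$\mathrm{PostBPL}\ne\mathrm{PostBQL}$ unless
$\mathrm{PL}\subseteq\LogCFL/\poly$.
\end{corollary}

\begin{proof}
Let the machine always toss the same number of coins. The numbers of coin
sequences on which the event occurs and the machine accepts or rejects,
respectively, are in $\#\SAC$ by Lemma~\ref{lem-balance}. The number for the
correct answer exceeds the other by at least a constant factor greater than
$1$. Approximate both by Theorem~\ref{thm-sac} for a large enough constant
$q$, and compare the results. The comparison is a disjunction of small
conjunctions of outputs and negated outputs. The negations can be removed
since $\SAC$ is closed under complement \cite{BCDRT89}.
\end{proof}

\paragraph{Exact Counting.}
One may ask whether Corollary~\ref{cor-xalp} extends to exact counting. The
following version of Toda's theorem is evidence that it does not. Its proof is
the usual one by probabilistic polynomials \cite{Raz87,KVVY93}; we only observe
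that it fits the resource bounds of $\XNLP$. Recall that first-order model
checking, parameterized by the length of the sentence, is complete for
$\mathrm{AW}[*]$ \cite{FG06}.

\begin{theorem}
There is an $\XNLP$-machine $M$ such that first-order model checking has a
randomized fpt-reduction to the question of whether $\#M(x)$ is odd.
\end{theorem}

\begin{proof}
Let the universe have $n\ge2$ elements. Write the sentence as $\psi_0$, where
$\psi_\ell$ is quantifier-free and each $\psi_{i-1}$ is $\exists x_i\psi_i$ or
$\neg\exists x_i\psi_i$. The reduction appends $d=\lceil\ell\log n\rceil+2$
uniformly random subsets $S_1,\dots,S_d$ of the universe.

Each $i$ and each assignment to $x_1,\dots,x_{i-1}$ determine a set of
witnesses for $\exists x_i\psi_i$. There are at most $n^\ell$ such sets. A
nonempty one meets each $S_j$ in an odd number of elements with probability
$1/2$, independently. So with probability at least $3/4$, every nonempty one
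has an odd intersection with some $S_j$. Writing brackets for truth values, we
then have, modulo $2$,
\[
  [\neg\exists x_i\psi_i]\equiv\prod_{j=1}^d\Bigl(1+\sum_{a\in S_j}[\psi_i(a)]\Bigr),
  \qquad [\exists x_i\psi_i]\equiv1+[\neg\exists x_i\psi_i].
\]
The machine follows this recursion. It branches nondeterministically at sums
and runs the factors of a product one after the other. It stores one element
and one index per level. It evaluates $\psi_\ell$ at most
$d^\ell\le f(\ell)\,n$ times, for a computable $f$.
\end{proof}

Thus a reduction from exact counting to $\XALP$ would yield one from all of
$\mathrm{AW}[*]$.

\section{Conclusion}

For nondeterministic machines with a stack, estimating the number of accepting
computations costs no more than finding out whether there is one, up to
randomization, a constant factor in space, and a polynomial in time. This
classifies approximate counting for the basic problems parameterized by
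treewidth, and it determines the nonuniform complexity of approximating
$\#\SAC$.

The main open problem is whether the stack can be avoided. Does approximate
counting for $\XNLP$ reduce to $\XNLP$, and can $\#\mathrm L$ be approximated
in $\mathrm{NL}/\poly$? Our method needs the minimum in \eqref{eq-score}, since
a single maximum has infinite mean, and a minimum forces the verifier to
return to a gate. It is also open whether Theorem~\ref{thm-sac} can be made
uniform, and whether the width in Theorem~\ref{thm-sat} can be lowered to
$(1+o(1))k+O(\log n)$. The latter would give decision and approximate counting
the same optimal base of the exponential.

\begin{thebibliography}{99}\small

\bibitem{ACLPT14} E.~Allender, S.~Chen, T.~Lou, P.~Papakonstantinou, and
B.~Tang. Width-parametrized SAT: time--space tradeoffs. \emph{Theory of
Computing} 10, 2014.

\bibitem{BGJPP22} H.~Bodlaender, C.~Groenland, H.~Jacob, Ma.~Pilipczuk, and
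Mi.~Pilipczuk. On the complexity of problems on tree-structured graphs.
\emph{IPEC} 2022. arXiv:2206.11828.

\bibitem{BGNS21} H.~Bodlaender, C.~Groenland, J.~Nederlof, and C.~Swennenhuis.
Parameterized problems complete for nondeterministic FPT time and logarithmic
space. \emph{FOCS} 2021.

\bibitem{BCDRT89} A.~Borodin, S.~Cook, P.~Dymond, W.~Ruzzo, and M.~Tompa. Two
applications of inductive counting for complementation problems. \emph{SIAM J.
Comput.} 18, 1989.

\bibitem{CHW26} K.~Cheng, S.~Huang, and R.~Wu. High precision
multiplicative-error approximation of $\#\SAC$ functions in logspace uniform
$\mathrm{AC}^1$. arXiv:2610.25623, 2026.

\bibitem{CW24} K.~Cheng and Y.~Wang. $\mathrm{BPL}\subseteq\mathrm
L$-$\mathrm{AC}^1$. ECCC TR24-048, 2024.

\bibitem{Coh97} E.~Cohen. Size-estimation framework with applications to
transitive closure and reachability. \emph{J. Comput. Syst. Sci.} 55, 1997.

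\bibitem{DL18} H.~Dell and J.~Lapinskas. Fine-grained reductions from
approximate counting to decision. \emph{STOC} 2018.

\bibitem{EST15} M.~Elberfeld, C.~Stockhusen, and T.~Tantau. On the space and
circuit complexity of parameterized problems: classes and completeness.
\emph{Algorithmica} 71, 2015.

\bibitem{EGLNV92} G.~Even, O.~Goldreich, M.~Luby, N.~Nisan, and
B.~Veli\v{c}kovi\'c. Approximations of general independent distributions.
\emph{STOC} 1992.

\bibitem{FG06} J.~Flum and M.~Grohe. \emph{Parameterized Complexity Theory}.
Springer, 2006.

\bibitem{HMPR21} A.~Haak, A.~Meier, O.~Prakash, and B.~V.~R.~Rao.
Parameterised counting in logspace. \emph{STACS} 2021.

\bibitem{HJ12} T.~Hazan and T.~Jaakkola. On the partition function and random
maximum a-posteriori perturbations. \emph{ICML} 2012. arXiv:1206.6410.

\bibitem{HOSMJ16} T.~Hazan, F.~Orabona, A.~Sarwate, S.~Maji, and T.~Jaakkola.
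High dimensional inference with random maximum a-posteriori perturbations.
arXiv:1602.03571, 2016.

\bibitem{KVVY93} R.~Kannan, H.~Venkateswaran, V.~Vinay, and A.~Yao. A
circuit-based proof of Toda's theorem. \emph{Inf. Comput.} 104, 1993.

\bibitem{LV26} M.~Lampis and M.~Vasilakis. The primal pathwidth ETH.
arXiv:2612.30809, 2026.

\bibitem{LNY21} F.~Le~Gall, H.~Nishimura, and A.~Yakary{\i}lmaz. Quantum
logarithmic space and post-selection. \emph{TQC} 2021. arXiv:2105.02681.

\bibitem{Mul06} M.~M\"uller. Randomized approximations of parameterized
counting problems. \emph{IWPEC} 2006.

\bibitem{NR95} R.~Niedermeier and P.~Rossmanith. Unambiguous auxiliary
pushdown automata and semi-unbounded fan-in circuits. \emph{Inf. Comput.} 118,
1995.

\bibitem{PW18} Mi.~Pilipczuk and M.~Wrochna. On space efficiency of algorithms
working on structural decompositions of graphs. \emph{ACM Trans. Comput.
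Theory} 9, 2018.

\bibitem{Raz87} A.~Razborov. Lower bounds on the size of bounded depth
circuits over a complete basis with logical addition. \emph{Math. Notes} 41,
1987.

\bibitem{ST13} C.~Stockhusen and T.~Tantau. Completeness results for
parameterized space classes. \emph{IPEC} 2013.

\bibitem{Sto85} L.~Stockmeyer. On approximation algorithms for \#P.
\emph{SIAM J. Comput.} 14, 1985.

\bibitem{VSBR83} L.~Valiant, S.~Skyum, S.~Berkowitz, and C.~Rackoff. Fast
parallel computation of polynomials using few processors. \emph{SIAM J.
Comput.} 12, 1983.

\bibitem{Ven91} H.~Venkateswaran. Properties that characterize LOGCFL.
\emph{J. Comput. Syst. Sci.} 43, 1991.

\bibitem{Vin91} V.~Vinay. Counting auxiliary pushdown automata and
semi-unbounded arithmetic circuits. \emph{Structure in Complexity Theory}
1991.

\end{thebibliography}
\end{document}
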